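# A short proof of the Sen–Virág theorem on random Toeplitz matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sen and Virág proved that the top eigenvalue of an $n\times n$ random symmetric Toeplitz matrix, divided by $\sqrt{2n\log n}$, converges to the squared $2\to4$ norm of the sine kernel. We give a short proof. Its main ingredient is a deterministic inequality that bounds a Toeplitz matrix by the $L^2$ norms of its symbol on short intervals. This inequality follows from one application of Cauchy–Schwarz and already contains the limiting constant. The proof also covers i.i.d. entries with only a finite variance.

## 1. Introduction

For $a=(a_0,\dots,a_{n-1})\in\mathbb R^n$, let $T(a)=(a_{|j-l|})_{0\le j,l<n}$. We write $\lambda_1$ for the largest eigenvalue and $\|\cdot\|$ for the operator norm. Define

$$
\mathrm{Sin}\,u(x)=\int_{\mathbb R}\frac{\sin\pi(x-y)}{\pi(x-y)}\,u(y)\,dy,
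\qquad
K=\|\mathrm{Sin}\|_{2\to4}^2=\sup_{\|u\|_2\le1}\|\mathrm{Sin}\,u\|_4^2 .
$$

**Theorem.** *Let $\gamma\ge2$. For each $n$, let $a_0,\dots,a_{n-1}$ be independent real random variables, whose laws may depend on $n$, with*

$$
\mathbb Ea_k=0,\qquad \mathbb Ea_k^2=1,\qquad \sup_{n,k}\mathbb E|a_k|^\gamma<\infty .
$$

*If $\gamma=2$, assume also that the family of all $a_k^2$ is uniformly integrable; for $\gamma>2$ this is automatic. Then*

$$
\frac{\lambda_1(T(a))}{\sqrt{2n\log n}}\longrightarrow K\qquad\text{in }L^\gamma .
$$

The case $\gamma>2$ is exactly Theorem 1 of Sen and Virág [SV]. As in their paper, the numerical value $K=0.8288\ldots$ comes from Garsia, Rodemich and Rumsey [GRR], who studied the extremal problem (2) below.

### Previous work

Bryc, Dembo and Jiang [BDJ] raised the problem. Meckes [M] showed that $\mathbb E\|T(a)\|$ has order $\sqrt{n\log n}$ for subgaussian entries. Adamczak [A] extended this to centered i.i.d. entries of finite variance, and proved that in this case $\|T(a)\|/\mathbb E\|T(a)\|\to1$ almost surely. Sen and Virág found the constant. Onatski [O] extended their theorem to rectangular and nonsymmetric matrices, again for $\gamma>2$.

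The proofs in [SV] and [O] are the only ones I know, and they share one scheme. The entries are truncated and the matrix is embedded in a circulant. Small circulant eigenvalues are discarded, the others are grouped by a random partition, and the matrix is shown to be nearly block diagonal. The upper bound then uses joint tail estimates. The lower bound uses a second moment argument and an invariance principle for moderate deviations. Finally, a limit of discrete optimization problems is identified with the sine kernel norm.

### What is new

The proof below needs none of those steps.

- **Upper bound (§3).** The new ingredient is Lemma 1, which holds for every symmetric Toeplitz matrix. It replaces the circulant embedding, the sparsification, the random partition, the block reduction and the passage to a limiting operator. For Gaussian entries, only a chi-square moment generating function remains to be estimated.
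- **Lower bound (§4).** For Gaussian entries, we test the matrix on modulations of a single vector and compute one covariance.
- **General entries (§5).** The fluctuations of $\lambda_1$ are $O(\sqrt n)$ in $L^\gamma$, so only its mean matters. The ordinary Lindeberg replacement compares the means, with no need to estimate probabilities of rare events.

The case $\gamma=2$ is not covered by [SV] or [O], and it needs no extra argument here.

Besides elementary analysis and linear algebra, we use three textbook facts.

**(F1)** If $\xi_1,\dots,\xi_N$ are independent standard Gaussians, then $\mathbb E\max_j\xi_j\sim\sqrt{2\log N}$.

**(F2)** (Sudakov–Fernique; see [AT, Chapter 2].) If $X,Y$ are centered Gaussian vectors with $\mathbb E(X_j-X_l)^2\ge\mathbb E(Y_j-Y_l)^2$ for all $j,l$, then $\mathbb E\max_jX_j\ge\mathbb E\max_jY_j$.

**(F3)** (Burkholder [B].) For martingale differences $\Delta_k$ and $\gamma\ge2$, we have $\mathbb E|\sum_k\Delta_k|^\gamma\le C_\gamma\,\mathbb E(\sum_k\Delta_k^2)^{\gamma/2}$.

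Throughout, $g=(g_0,\dots,g_{n-1})$ is a standard Gaussian vector independent of $a$. The Euclidean norm is $|\cdot|$, and the norm of $L^p(\mathbb R)$ is $\|\cdot\|_p$.

## 2. Two forms of the constant

Let $\widehat G(\xi)=\int G(y)e^{-2\pi iy\xi}\,dy$. The operator $\mathrm{Sin}$ is the orthogonal projection onto the functions whose Fourier transform is supported in $[-\frac12,\frac12]$. Its $2\to4$ norm is the same over real and complex functions, because its kernel is real and $\|G\|_4^2\le\|\operatorname{Re}G\|_4^2+\|\operatorname{Im}G\|_4^2$. By modulation and dilation, every interval $I$ satisfies

$$
\sup\big\{\|G\|_4^2:\ \|G\|_2=1,\ \operatorname{supp}\widehat G\subset I\big\}=K\sqrt{|I|}. \tag{1}
$$

Take $I=[0,1]$ and write $\phi=\widehat G$. The Fourier transform of $|G|^2$ is

$$
R_\phi(t)=\int\phi(x+t)\overline{\phi(x)}\,dx,
$$

so $\|G\|_4^2=\|R_\phi\|_2$. This quantity does not decrease when $\phi$ is replaced by $|\phi|$. It is also continuous in $\phi\in L^2[0,1]$, since $\|G\|_\infty\le\|\phi\|_1\le\|\phi\|_2$ gives $\|G\|_4\le\|\phi\|_2$. Hence

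$$
K=\sup\big\{\|R_\phi\|_2:\ \phi\in C_c^\infty(0,1)\text{ real},\ \|\phi\|_2=1\big\}. \tag{2}
$$

## 3. The upper bound

The symbol of $T(a)$ is the even, $1$-periodic function

$$
f(x)=\sum_{|k|<n}a_{|k|}e^{2\pi ikx}=a_0+2\sum_{k=1}^{n-1}a_k\cos 2\pi kx .
$$

For $h>0$, let

$$
M_h=\sup_{s\in\mathbb R}\Big(\int_{-h/2}^{h/2}f(s+y)^2\,dy\Big)^{1/2}.
$$

**Lemma 1.** *For every $a\in\mathbb R^n$ and all real $m,h>0$ with $mh>1$,*

$$
\|T(a)\|\le\frac{K\sqrt{n+m}}{1-(mh)^{-1}}\;M_h .
$$

*Proof.* Let $v\in\mathbb C^n$ be a unit vector, and put $V(x)=\sum_{j=0}^{n-1}v_je^{2\pi ijx}$. For every $y\in\mathbb R$, orthogonality of the exponentials gives

$$
\int_0^1f(s+y)|V(s+y)|^2\,ds=v^*T(a)v,\qquad \int_0^1|V(s+y)|^2\,ds=1. \tag{3}
$$

Let $D(y)=\sin(\pi my)/(\pi y\sqrt m)$. Then $\widehat D=m^{-1/2}\mathbf 1_{[-m/2,m/2]}$, so $\|D\|_2=1$ and

$$
\rho:=\int_{-h/2}^{h/2}D(y)^2\,dy\ \ge\ 1-\int_{|y|>h/2}\frac{dy}{\pi^2my^2}\ \ge\ 1-\frac1{mh}.
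$$

Put $G_s(y)=V(s+y)D(y)$. Its Fourier transform is supported in $[-m/2,\,n+m/2]$, so (1) gives $\|G_s\|_4^2\le K\sqrt{n+m}\,\|G_s\|_2^2$.

Multiply the first identity in (3) by $D(y)^2$ and integrate over $|y|\le h/2$. By Cauchy–Schwarz in $y$,

$$
\begin{aligned}
\rho\,|v^*T(a)v|
&=\Big|\int_0^1\!\int_{-h/2}^{h/2}f(s+y)\,|G_s(y)|^2\,dy\,ds\Big|\\
&\le M_h\int_0^1\|G_s\|_4^2\,ds
\ \le\ M_h\,K\sqrt{n+m}\int_0^1\|G_s\|_2^2\,ds .
\end{aligned}
$$

By the second identity in (3), the last integral equals $\|D\|_2^2=1$. ∎

Lemma 1 is in the spirit of the large sieve inequalities of Donoho and Logan [DL], which bound the integral of a band-limited function against a measure in terms of the measure's mass on short intervals. Using local $L^2$ norms instead of local masses is what brings in the $2\to4$ norm.

In the next two propositions, $n$ is large and

$$
q=\big\lfloor n/\sqrt{\log n}\big\rfloor,\qquad h=\frac1{2q}.
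$$

**Proposition 2.** $\ \mathbb E\|T(g)\|\le(K+o(1))\sqrt{2n\log n}$.

*Proof.* Apply Lemma 1 to $g$ with $m=\sqrt{nq}$. Then $m/n\to0$ and $mh\to\infty$, so it suffices to show that $\mathbb EM_h^2\le(2+o(1))\log n$. Let

$$
Q_j=\int_{(j-1)h}^{(j+1)h}f(x)^2\,dx,\qquad 1\le j<q .
$$

Since $f$ is symmetric about $0$ and about $\frac12$, the supremum defining $M_h$ may be restricted to windows centered in $[0,\frac12]$. The part of such a window inside $[0,\frac12]$ lies in one of the intervals above. Any part outside reflects into the first or the last of them. Thus

$$
M_h^2\le\max_jQ_j+Q_1+Q_{q-1}. \tag{4}
$$

Each $Q_j$ is a quadratic form in $g$, and

$$
0\le Q_j\le\int_0^{1/2}f^2=\tfrac12g_0^2+\sum_{k\ge1}g_k^2\le|g|^2 .
$$

Its eigenvalues $\mu_i$ therefore lie in $[0,1]$. Since $\mathbb Ef(x)^2\le4n$, their sum satisfies

$$
\sum_i\mu_i=\mathbb EQ_j\le8nh=O\big(\sqrt{\log n}\big). \tag{5}
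$$

Fix $0<t<\frac12$. The inequality $1-2t\mu\ge(1-2t)^\mu$ for $\mu\in[0,1]$ gives

$$
\mathbb Ee^{tQ_j}=\prod_i(1-2t\mu_i)^{-1/2}\le(1-2t)^{-4nh}=n^{o(1)} .
$$

By Jensen's inequality,

$$
t\,\mathbb E\max_jQ_j\le\log\sum_j\mathbb Ee^{tQ_j}\le(1+o(1))\log n .
$$

Together with (4) and (5), this gives $\limsup\mathbb EM_h^2/\log n\le1/t$. Let $t\uparrow\frac12$. ∎

## 4. The lower bound

Meckes [M] tested $T$ on modulations of the constant vector. We do the same with a general profile $\phi$.

**Proposition 3.** $\ \mathbb E\lambda_1(T(g))\ge(K-o(1))\sqrt{2n\log n}$.

*Proof.* Fix $\phi$ as in (2), and let $\sigma=\|R_\phi\|_2$. Implied constants may depend on $\phi$. For $j,k\in\mathbb Z$, put

$$
v_j=n^{-1/2}\phi(j/n),\qquad r_k=\sum_jv_{j+k}v_j .
$$

Then $r_{-k}=r_k$, and $r_k=0$ for $|k|\ge n$. As a Riemann sum, $r_k=R_\phi(k/n)+O(1/n)$ uniformly in $k$. The function $R_\phi$ is Lipschitz and supported in $[-1,1]$, so

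$$
r_0\to1,\qquad \sum_kr_k^2=n\sigma^2+o(n),\qquad \sum_k|r_k^2-r_{k-1}^2|=O(1).
$$

Let $W(x)=\sum_kr_k^2e^{2\pi ikx}$. The last estimate shows that $(1-e^{2\pi ix})W(x)=O(1)$. Hence

$$
W(0)=n\sigma^2+o(n),\qquad W(x)=O(q)=o(n)\quad\text{if }\operatorname{dist}(x,\mathbb Z)\ge h. \tag{6}
$$

The vector $u=(v_je^{2\pi ij\theta})_{0\le j<n}$ has $|u|^2=r_0$. Therefore

$$
r_0\,\lambda_1(T(g))\ \ge\ u^*T(g)u=r_0g_0+2\sum_{k=1}^{n-1}r_kg_k\cos2\pi k\theta\ =:\ X(\theta).
$$

By the product formula for cosines,

$$
\mathbb EX(\theta)X(\theta')=W(\theta-\theta')+W(\theta+\theta')-r_0^2 .
$$

Let $X_j=X(jh)$ for $1\le j<q$. The numbers $(j+l)h$, and the numbers $(j-l)h$ with $j\ne l$, are at distance at least $h$ from $\mathbb Z$. So (6) gives, uniformly in $j$ and $l$,

$$
\mathbb EX_jX_l=n\sigma^2\,\mathbf 1_{j=l}+o(n).
$$

Fix $0<\tau<\sigma$. For large $n$ and all $j\ne l$, we then have $\mathbb E(X_j-X_l)^2\ge2n\tau^2$. Apply (F2) with $Y_j=\tau\sqrt n\,\xi_j$, and then (F1). Since $\log q\sim\log n$,

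$$
r_0\,\mathbb E\lambda_1(T(g))\ge\mathbb E\max_jX_j\ge(\tau-o(1))\sqrt{2n\log n}.
$$

Here $r_0\to1$, and by (2) we may choose $\phi$ and $\tau$ with $\tau$ arbitrarily close to $K$. ∎

## 5. General entries

Write $T(a)=\sum_ka_kA_k$, where $A_k=(\mathbf 1_{|j-l|=k})_{j,l}$. The only property of these symmetric matrices that we now need is $\|A_k\|\le2$.

The method of this section is standard. We apply Lindeberg replacement to a smoothed maximum, as in Chatterjee [C], with a trace in place of a finite sum. General Gaussian comparison theorems for sums of independent matrices can be found in [BH] and [T]; we prove the simple statement we need directly. Below, $C$ denotes an absolute constant that may change from line to line.

**Lemma 4.** *For real symmetric matrices $H$ and $A$, the function $\psi(x)=\log\operatorname{tr}e^{H+xA}$ satisfies $|\psi^{(j)}(x)|\le C\|A\|^j$ for $j=1,2,3$ and all real $x$.*

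*Proof.* By changing $H$ and rescaling, we may assume that $x=0$ and $\|A\|=1$. The function $Z(z)=\operatorname{tr}e^{H+zA}$ is entire. Given $|z|\le1$, choose an orthonormal basis $(u_i)$ of $\mathbb C^n$ in which $H+zA$ is triangular. Its eigenvalues are then the numbers $u_i^*(H+zA)u_i$, so

$$
|Z(z)|\le\sum_ie^{u_i^*Hu_i+1}\le e\sum_iu_i^*e^Hu_i=e\,Z(0).
$$

The second inequality is Jensen's, applied in an eigenbasis of $H$. Cauchy's estimates now give $|Z^{(j)}(0)/Z(0)|\le e\,j!$. The first three derivatives of $\log Z$ at $0$ are fixed polynomials in these ratios. ∎

**Proposition 5.** *Under the hypotheses of the Theorem,*

$$
\mathbb E\lambda_1(T(a))-\mathbb E\lambda_1(T(g))=o\big(\sqrt{n\log n}\big).
$$

*Proof.* For $\beta>0$ and $w\in\mathbb R^n$, let $F(w)=\beta^{-1}\log\operatorname{tr}e^{\beta T(w)}$. Then

$$
0\le F(w)-\lambda_1(T(w))\le\beta^{-1}\log n .
$$

Lemma 4 gives $|\partial_k^jF|\le C\beta^{j-1}$ for $j=1,2,3$. Let $\mathbf e_k$ be the $k$th coordinate vector. Taylor's formula, with second and with third order remainder, gives

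$$
\Big|F(w+x\mathbf e_k)-F(w)-x\,\partial_kF(w)-\tfrac12x^2\,\partial_k^2F(w)\Big|\le C\beta x^2\min(1,\beta|x|).
$$

Take $w=(a_0,\dots,a_{k-1},0,g_{k+1},\dots,g_{n-1})$, and apply this first with $x=a_k$ and then with $x=g_k$. Both variables are independent of $w$ and have mean $0$ and variance $1$. The two Taylor polynomials therefore have the same expectation. Subtracting and summing over $k$, we get $|\mathbb EF(a)-\mathbb EF(g)|\le Cn\beta\,\omega(\beta)$, where

$$
\omega(\beta)=\sup_\xi\mathbb E\big[\xi^2\min(1,\beta|\xi|)\big]
$$

and $\xi$ ranges over all the $a_k$ and $g_k$, for all $n$.

For every $L>0$ we have $\omega(\beta)\le\beta L+\sup_\xi\mathbb E[\xi^2\mathbf 1_{|\xi|>L}]$. By uniform integrability, $\omega(\beta)\to0$ as $\beta\to0$. Now fix $B>0$ and choose $\beta=B\sqrt{(\log n)/n}$. Then

$$
\frac{|\mathbb E\lambda_1(T(a))-\mathbb E\lambda_1(T(g))|}{\sqrt{n\log n}}\le\frac1B+CB\,\omega(\beta).
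$$

Let $n\to\infty$ and then $B\to\infty$. ∎

**Proof of the Theorem.** Let $\Lambda=\lambda_1(T(a))$. Propositions 2, 3 and 5 show that $\mathbb E\Lambda/\sqrt{2n\log n}\to K$. It remains to bound $\Lambda-\mathbb E\Lambda$.

Let $\Lambda_k$ be the top eigenvalue after $a_k$ is replaced by an independent copy $a_k'$. Then $|\Lambda-\Lambda_k|\le2|a_k-a_k'|$. The martingale differences

$$
\Delta_k=\mathbb E[\Lambda\mid a_0,\dots,a_k]-\mathbb E[\Lambda\mid a_0,\dots,a_{k-1}]=\mathbb E[\Lambda-\Lambda_k\mid a_0,\dots,a_k]
$$

sum to $\Lambda-\mathbb E\Lambda$ and satisfy $\|\Delta_k\|_{L^\gamma}\le4\|a_k\|_{L^\gamma}=O(1)$. By (F3) and the triangle inequality in $L^{\gamma/2}$,

$$
\|\Lambda-\mathbb E\Lambda\|_{L^\gamma}^2\le C_\gamma^{2/\gamma}\sum_{k=0}^{n-1}\|\Delta_k\|_{L^\gamma}^2=O(n).
$$

Hence $(\Lambda-\mathbb E\Lambda)/\sqrt{2n\log n}\to0$ in $L^\gamma$, and the Theorem follows. ∎

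## 6. A consequence for i.i.d. entries

**Corollary.** *Let $a_0,a_1,\dots$ be an i.i.d. sequence with mean $0$ and variance $1$, and let $T_n=T(a_0,\dots,a_{n-1})$. Then $\|T_n\|/\sqrt{2n\log n}\to K$ in $L^2$ and almost surely.*

*Proof.* We have $\|T_n\|=\max(\lambda_1(T_n),\lambda_1(-T_n))$. The Theorem with $\gamma=2$, applied to $a$ and to $-a$, gives convergence in $L^2$, and hence convergence of the means. Adamczak [A] proved that $\|T_n\|/\mathbb E\|T_n\|\to1$ almost surely under these hypotheses. ∎

The moment assumption here cannot be weakened. It is shown in [A] that, for i.i.d. entries, $\limsup\|T_n\|/\sqrt{n\log n}$ is almost surely finite only if the entries are centered and have finite variance.
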